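\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Dt}{\mathsf{D}_t}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Failure and persistence of ball minimality\\ for nonlinear clamped plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bucur and Laugesen conjectured that the ball minimizes the clamped quotient $\norm{\Delta u}_q/\norm{u}_p$ at fixed volume, for all exponents in the compact embedding range. They proved it in the plane. We show the conjecture is false in every dimension $n\ge3$, on an open set of exponents with $q$ close to $1$. In high dimensions it fails even with $p=q$, so that the Faber--Krahn inequality fails for the clamped $p$-bilaplacian.

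In the other direction, the conjecture is proved in every dimension for $(p,q)$ near $(2,2)$, and for $q>n/2$ with $p$ large. When $n\ge5$ it is proved near every admissible pair $(p,2)$. The main tool is a sharp comparison, valid for all exponents, for sign-changing functions whose negative part is small in $L^p$. Its proof combines rearrangement with the obstacle problem.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Comparison theorems and counterexamples for nonlinear clamped plates}

Is the ball still the optimal clamped plate when bending is measured in $L^q$ and displacement in $L^p$? In the plane it is, for every $p$ and $q$. We find that from dimension three onward the answer depends on the exponents. The ball wins when $q$ is near $2$, in the ranges specified below, but it can lose when $q$ is near $1$.

For a nonempty bounded open set $\Omega\subset\R^n$, let $\Omega^*$ be the ball of equal volume and put
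\[
 \Gamma_{p,q}(\Omega)=\inf_{0\ne u\in W^{2,q}_0(\Omega)}\frac{\norm{\Delta u}_q}{\norm u_p}.
\]
The inequality in question is
\begin{equation}\label{eq:FK}
 \Gamma_{p,q}(\Omega)\ge\Gamma_{p,q}(\Omega^*).
\end{equation}
For $p=q=2$ this is Rayleigh's conjecture. Bucur and Laugesen developed their paired comparison for Poisson equations \cite{BL1} and deduced \eqref{eq:FK} for all exponents when $n=2$, and for $p=\infty$ in all dimensions \cite{BL2}. Paired comparison breaks down for $n\ge3$ and $p<\infty$. They conjectured \cite[Conjecture~3]{BL2} that \eqref{eq:FK} nonetheless holds whenever
\[
 \delta:=\frac2n+\frac1p-\frac1q>0 .
\]

\subsection*{Assumptions and results}

Throughout the paper $n\ge3$, and exponents are taken from the admissible set
\[
 \A=\{(p,q):1\le p<\infty,\ 1<q<\infty,\ \delta>0\}.
\]

\begin{theorem}[Ball minimality fails near $q=1$]\label{thm:false}
For each $n\ge3$ there is $p_n\in[1,n/(n-2))$ with the following property. If $p_n\le p_0<n/(n-2)$ and $(p,q)\in\A$ is sufficiently close to $(p_0,1)$, then some bounded open set $\Omega\subset\R^n$ satisfies
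\[
 \Gamma_{p,q}(\Omega)<\Gamma_{p,q}(\Omega^*).
\]
For all sufficiently large $n$ one may take $p_n=1$.
\end{theorem}

\begin{theorem}[Ball minimality near $q=2$, and for large $p$]\label{thm:true}
Inequality \eqref{eq:FK} holds for every nonempty bounded open set $\Omega\subset\R^n$ when $(p,q)\in\A$ satisfies one of these conditions:
\begin{enumerate}
\item[\rm(a)] $n\ge3$ and $(p,q)$ is sufficiently close to $(2,2)$;
\item[\rm(b)] $n\ge5$ and $(p,q)$ is sufficiently close to $(p_0,2)$, where $1\le p_0<2n/(n-4)$;
\item[\rm(c)] $n\ge3$, $q\ge q_1>n/2$, and $p$ exceeds a number depending only on $n$ and $q_1$.
\end{enumerate}
In each case, equality implies that $\Omega$ is a ball up to a set of measure zero.
\end{theorem}

The number $\Gamma_{p,p}(\Omega)^p$ is the first clamped eigenvalue of the $p$-bilaplacian $\Delta(|\Delta u|^{p-2}\Delta u)$. On the diagonal the two theorems read as follows.

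\begin{corollary}[Faber--Krahn for the $p$-bilaplacian]
In every dimension $n\ge3$, the ball minimizes the first eigenvalue of the clamped $p$-bilaplacian at fixed volume when $p$ is close to $2$ and when $p$ is large. In every sufficiently high dimension it does not do so when $p>1$ is close to $1$.
\end{corollary}

Theorem~\ref{thm:true}(a),(b) rests on a comparison that holds for all exponents. Let $B$ be the unit ball, and set
\[
 R_{p,q}=\sup\Big\{\frac{\norm v_p}{\norm{\Delta v}_q}:0\ne v\in W^{2,q}_0(B),\ v\text{ radial},\ v\ge0\Big\},
\]
\[
 X_q=\{u\in W^{2,q}(\R^n):0<|\{u\ne0\}|\le|B|\}.
\]
Call $u\in X_q$ a \emph{ball extremal} if $\norm u_p=R_{p,q}\norm{\Delta u}_q$ and if, after a translation and a change of sign, $u$ is radial, positive and strictly decreasing in $B$. Write $u_\pm=\max(\pm u,0)$.

\begin{theorem}[Sharp comparison when the negative part is small]\label{thm:gap}
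For every $(p_0,q_0)\in\A$ there is $\varepsilon>0$ such that if $(p,q)\in\A$ lies within distance $\varepsilon$ of $(p_0,q_0)$, and if $u\in X_q$ satisfies $\norm{u_-}_p\le\varepsilon\norm u_p$, then
\[
 \norm u_p\le R_{p,q}\norm{\Delta u}_q .
\]
Equality holds only for ball extremals.
\end{theorem}

\begin{remark}[Counterexamples must be far from positive]
There is no error term in Theorem~\ref{thm:gap}, and nothing is assumed about the shape or regularity of the support. Thus a function that beats the radial value must have positive and negative parts of comparable norm. The functions behind Theorem~\ref{thm:false} are dipoles.
\end{remark}

\subsection*{Future direction}
We do not determine the full set of exponents for which \eqref{eq:FK} holds. The neighborhoods in our theorems come from limiting arguments and are not explicit, and the edge $q=1$ is not treated. Does \eqref{eq:FK} hold for all $q\ge2$? What are the optimal shapes when it fails?

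\subsection*{Outline of the paper}
Section~\ref{sec:notation} collects notation, and Section~\ref{sec:onesided} gives a one-sided comparison and a compactness lemma. Theorem~\ref{thm:false} is proved in Section~\ref{sec:false}. Section~\ref{sec:obstacle} establishes a positivity lemma for approximate solutions of the obstacle problem, from which Theorem~\ref{thm:gap} follows in Section~\ref{sec:gap}. Section~\ref{sec:true} proves Theorem~\ref{thm:true}.

\subsection*{Clamped plate literature, and how this work differs}
Talenti \cite{T81} reduced Rayleigh's conjecture to a problem on two coupled balls. That route led to proofs by Nadirashvili \cite{N} for $n=2$ and by Ashbaugh and Benguria \cite{AB} for $n=2,3$. It cannot succeed for $n\ge4$, by Ashbaugh and Laugesen \cite{AL}. Dimensions four and five were settled recently by Suragan \cite{Su} and by Dai, Sun and Zhang \cite{DSZ}, through comparison with the membrane eigenvalue. Our treatment of the point $(2,2)$ relies on \cite{AB} when $n=3$ and on \cite{Su} when $n=4$. For $n\ge5$ we give a direct argument.

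For $q\ne2$, besides \cite{BL2}, Leylekian \cite{L} treated $p=q$ in the plane, and Katzourakis and Parini \cite{KP} treated $p=q=\infty$. We know of no earlier proof or disproof of \eqref{eq:FK} for a pair in $\A$ with $n\ge3$ and $q\ne2$. The two-ball method remembers the clamped condition only through the identity $\int\Delta u=0$. Theorem~\ref{thm:gap} uses that condition at every location and scale, by viewing $u$ as an approximate solution of a free boundary problem.

\subsection*{Other related literature}
Fontana and Morpurgo \cite{FM} found that for $n\ge3$, the sharp weak-type constant for compactly supported functions with $\Delta u\in L^1$ exceeds the constant for nonnegative or radial ones. The first part of Lemma~\ref{lem:dipole} is a version of that phenomenon. Beating the radial functions on the ball does not by itself produce a better domain; that step is Proposition~\ref{prop:boundary}.

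For $q=2$ we sum second variations along conformal vector fields of spheres. This device goes back to Lawson and Simons \cite{LS}. Kalaj \cite{K} applies such a trace argument to isoperimetric sets, on spheres centered at a geometric median. The directional monotonicity argument in Section~\ref{sec:obstacle} is standard in obstacle problems \cite[Chapter~4]{PSU}. For nonnegative solutions, persistence of flatness under rough perturbations was studied by Blank and Hao \cite{BH}.

\section{Notation and definitions}\label{sec:notation}

Radial functions are identified with their profiles, and functions on $B$ are extended by zero. Write $P(r)=n|B|r^{n-1}$ and $\Sph=\partial B$. The signed symmetric decreasing rearrangement of $f$ is $f^*$. The letter $G$ denotes both the Dirichlet Green function of $B$ and the corresponding operator. If $g\in L^q(B)$ is radial then
\[
 Gg(r)=\int_r^1\frac1{P(s)}\int_{B_s}g\,dx\,ds,
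\]
and $Gg\in W^{2,q}_0(B)$ when $g$ has mean zero.

Abbreviate $R=R_{p,q}$ and let
\[
 Q(u)=\frac{\norm u_p}{\norm{\Delta u}_q},\qquad S=\sup_{X_q}Q .
\]
Dilating $u$ by a factor $t$ multiplies $Q$ by $t^{n\delta}$. We call $u\in X_q$ \emph{normalized} if $|\{u\ne0\}|=|B|$ and $\norm{\Delta u}_q=1$. Normalization does not decrease $Q$, and increases it if a dilation is needed. Hence to show that $Q(u)\ge R$ forces $u$ to be a ball extremal, one may assume $u$ is normalized.

For real $a$ put $J_q(a)=|a|^{q-1}\sgn a$ and $V(a)=|a|^{q/2}\sgn a$. The inverse of $J_q$ is $J_{q'}$. We use the standard refinement of Young's inequality,
\begin{equation}\label{eq:young}
 \frac{|a|^q}q+\frac{|b|^q}{q'}-aJ_q(b)\ge c\,|V(a)-V(b)|^2,
\end{equation}
where $c>0$ is locally uniform for $q\in(1,\infty)$. We also use that at a Lebesgue point $x$ of $w\in W^{2,1}$,
\begin{equation}\label{eq:mean}
 \Big|w(x)-\fint_{B_r(x)}w\Big|\le r^2\sup_{s\le r}\fint_{B_s(x)}|\Delta w| ,
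\end{equation}
as one sees by differentiating spherical means. The Hardy--Littlewood maximal operator is $\mathcal M$.

\section{One-sided comparison and compactness}\label{sec:onesided}

Let $u\in X_q$ be normalized, and put $\Omega=\{u\ne0\}$ and $f=-\Delta u$. The derivatives of $u$ vanish a.e.\ on each level set. In particular $u\in W^{2,1}(\R^n)$ and $\int_\Omega f=0$. By Ryff's theorem \cite{R} there is a function $\rho:\Omega\to(0,1)$ with
\[
 |\{\rho<r\}|=|B_r|,\qquad u=u^*(\rho)\quad\text{a.e.\ in }\Omega .
\]
Define $a\in[0,1]$ by $|B_a|=|\{u>0\}|$, and set
\[
 F(r)=\int_{\{\rho<r\}}f\,dx,\qquad v=Gf^* .
\]
The flux $\int_{B_r}f^*$ is a concave function of $r^n$ that vanishes at $r=0,1$ and is positive in between. Thus $v\in W^{2,q}_0(B)$ and $v'<0$ on $(0,1)$.

The next lemma is Talenti's comparison \cite{T76} in the form we need; compare \cite[Section~3]{BL1}.

\begin{lemma}[Comparison for the positive part]\label{lem:talenti}
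We have $F\ge0$ on $(0,1)$, and
\begin{equation}\label{eq:talenti}
 u_+^*(r)\le\int_r^a\frac{F(s)}{P(s)}\,ds\le v(r)-v(a),\qquad 0<r<a .
\end{equation}
Hence $\norm{u_+}_p\le R$, and equality forces $u$ to be a nonnegative ball extremal. Further,
\begin{equation}\label{eq:sobolev}
 \norm{u_\pm}_p\le C\,|\{\pm u>0\}|^\delta\,\norm f_{L^q(\{\pm u>0\})}
\end{equation}
with $C$ locally bounded on $\A$. Estimate \eqref{eq:sobolev} also holds for $p=\infty$, $q>n/2$.
\end{lemma}

\begin{proof}
Mollification and weak lower semicontinuity give, for $t\in\R$ and $k>0$,
\begin{equation}\label{eq:trunc}
 \int_{\{t<u<t+k\}}|\nabla u|^2\le\int f\min\{(u-t)_+,k\}.
\end{equation}
Dividing by $k$ and letting $k\to0$ shows $\int_{\{u>t\}}f\ge0$. Since $f=0$ a.e.\ on level sets, $F\ge0$.

For $t>0$ write $\mu(t)=|\{u>t\}|=|B_{r(t)}|$. The coarea formula, the isoperimetric inequality, Cauchy--Schwarz and \eqref{eq:trunc} yield $P(r(t))^2\le-\mu'(t)F(r(t))$ for a.e.\ $t$ with $\mu(t)>0$. Integration gives the first inequality in \eqref{eq:talenti}. The second follows from $F(s)\le\int_{B_s}f^*$. In the same way, $u_+^*$ is bounded by the Dirichlet potential on $B_a$ of the rearrangement of $f|_{\{u>0\}}$. Young's convolution inequality for the kernel $|x|^{2-n}$ then gives \eqref{eq:sobolev}.

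If $\norm{u_+}_p=R$, then $a=1$ and $u^*=v$. By \eqref{eq:trunc} and the Hardy--Littlewood inequality,
\[
 \int|\nabla\min(u,k)|^2\le\int_Bf^*\min(v,k)=\int|\nabla\min(v,k)|^2 .
\]
So $\min(u,k)$ gives equality in the P\'olya--Szeg\H{o} inequality. Since $v'<0$, the Brothers--Ziemer theorem \cite{BZ} shows it is a translate of $\min(v,k)$. The translation is determined by $\Omega$ and so does not depend on $k$. Hence $u$ is a translate of $v$.
\end{proof}

By the lemma, $R$ is the supremum of $\norm{u_+}_p/\norm{\Delta u}_q$ over $X_q$, and by density also over $C_c^\infty(B)$. In particular, $R_{p,q}$ is lower semicontinuous in $(p,q)$.

\begin{lemma}[Compactness]\label{lem:compact}
Fix $(p,q)\in\A$. Let $(Nu,M)$ stand for either $(|u|,S)$ or $(u_+,R)$. Suppose $(p_k,q_k)\to(p,q)$ in $\A$, that $u_k\in X_{q_k}$ is normalized, and that $\liminf\norm{Nu_k}_{p_k}\ge M$. Then after translations and passage to a subsequence, $u_k$ converges a.e., in $L^1(\R^n)$, and in $L^s(\R^n)$ for some $s>p$, to a normalized $u\in X_q$ with $\norm{Nu}_p=M$. Moreover $|\{u_k\ne0\}\mathbin\triangle\{u\ne0\}|\to0$.
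\end{lemma}

\begin{proof}
Choose $s_1>s>\max(p,q)$ with $(s_1,q)\in\A$. By \eqref{eq:sobolev} and the Calder\'on--Zygmund estimate, for large $k$ the functions $u_k$ are bounded in $L^{s_1}$ and in $W^{2,q_k}$, and hence in $W^{2,1}$.

List unit lattice cubes $\Box_{k,1},\Box_{k,2},\dots$ covering $\{u_k\ne0\}$ up to a null set, in decreasing order of the measure of their intersection with that set. The $j$th measure is at most $|B|/j$. The H\"older and Sobolev inequalities on each cube give
\[
 \sum_{j>J}\int_{\Box_{k,j}}|u_k|\le CJ^{-1/n}\norm{u_k}_{W^{1,1}} .
\]
By interpolation, these tails are uniformly small in $L^s$ as well.

Pass to a subsequence along which the displacement between $\Box_{k,i}$ and $\Box_{k,j}$ is, for each $i,j$, either eventually constant or tending to infinity. The first alternative divides the indices into classes. For each class $\alpha$, translate one of its cubes to the origin. Along a further subsequence, the translated functions converge a.e.\ and in $L^s_{\rm loc}$ to some $u^\alpha\in W^{2,q}(\R^n)$. Put
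\[
 \theta_\alpha=|\{u^\alpha\ne0\}|/|B|,\qquad e_\alpha=\norm{\Delta u^\alpha}_q^q .
\]
Lower semicontinuity gives $\sum\theta_\alpha\le1$ and $\sum e_\alpha\le1$. By the tail estimate, scaling and the arithmetic--geometric mean inequality,
\[
 M^p\le\sum_\alpha\norm{Nu^\alpha}_p^p\le M^p\sum_\alpha\theta_\alpha^{\delta p}e_\alpha^{p/q}
 \le M^p\sum_\alpha\big(\lambda\theta_\alpha+(1-\lambda)e_\alpha\big)^{1+2p/n},
\]
where $\lambda=\delta p/(1+2p/n)\in(0,1)$. Hence one class has $\theta_\alpha=e_\alpha=1$ and $\norm{Nu^\alpha}_p=M$. Take $u=u^\alpha$. The sets $\{u_k\ne0\}$ and $\{u\ne0\}$ have equal measure, so a.e.\ convergence makes their symmetric difference tend to zero in measure. The $L^{s_1}$ bound then gives convergence in $L^1(\R^n)$ and $L^s(\R^n)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:false} --- counterexamples in higher dimensions}\label{sec:false}

For $1\le p<n/(n-2)$ put $\gamma_p=\norm{G(\cdot,0)}_p$. Talenti's theorem \cite{T76} and H\"older's inequality give
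\begin{equation}\label{eq:green}
 \norm{Gh}_\infty\le G|h|^*(0)\le\gamma_p\norm h_{p'} .
\end{equation}
We first show that at $q=1$ a dipole has quotient $Q$ greater than $\gamma_p/2$. We then show that if the ball were optimal, its best quotient could not exceed $\gamma_p/2$ in the limit $q\to1$.

\subsection*{Dipoles}

\begin{lemma}[Dipole trial functions]\label{lem:dipole}
There is $p_n\in[1,n/(n-2))$ such that for each $p\in[p_n,n/(n-2))$, some $\zeta\in C_c^\infty(B)$ satisfies $\norm\zeta_p>\frac12\gamma_p\norm{\Delta\zeta}_1$. For large $n$ one may take $p_n=1$.
\end{lemma}

\begin{proof}
Take $z\in B$ on the positive $x_1$-axis and let $U=G(\cdot,z)-G(\cdot,-z)$. On the half ball $B^+=B\cap\{x_1>0\}$, this odd function is the Green function with pole at $z$. Let $\omega$ be the harmonic measure at $z$ of the curved part of $\partial B^+$. On $\R^n$, the distribution $\Delta U$ is a measure of total variation $2+2\omega$. By mollifying and contracting slightly, we see it suffices to prove
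\begin{equation}\label{eq:dipole}
 \norm U_p>(1+\omega)\gamma_p .
\end{equation}
Since $\omega\to0$ as $z\to0$, we may fix $z$ with $1+\omega<2^{1-2/n}$. As $p\uparrow n/(n-2)$ the norms are dominated by the poles, and so $\norm U_p^p/\gamma_p^p\to2$. Thus \eqref{eq:dipole} holds for $p$ near $n/(n-2)$.

For large $n$ take $|z|=2/\sqrt n$. Let $Y_t$ be standard Brownian motion from $z$, with exit times $\tau$ from $B^+$ and $\tau_r$ from $B_r(z)$. For $r\le1$,
\[
 \int_{B_r(z)}U_+\ge\frac12\E(\tau\wedge\tau_r)=\frac1{2n}\E|Y_{\tau\wedge\tau_r}-z|^2
 \ge\frac{r^2\,\E|Y_\tau-z|^2}{2n(1+|z|)^2}=\frac{r^2\,\E\tau}{2(1+|z|)^2}.
\]
On the other hand $\int_{B_r}G(\cdot,0)\le r^2/(2(n-2))$. Therefore
\[
 \int_{B_r(z)}U_+\ge m_n\int_{B_r}G(\cdot,0),\qquad m_n=\frac{(n-2)\E\tau}{(1+|z|)^2}.
\]
Write $G(\cdot,0)^{p-1}\mathbf 1_B$ as a superposition of indicators of centered balls and apply H\"older's inequality. The result is $\norm{U_+}_p\ge m_n\gamma_p$, so that
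\[
 \norm U_p\ge2^{1-2/n}m_n\gamma_p\qquad\text{for all }1\le p<n/(n-2).
\]

Now $\tau=\min(\tau',\tau'')$, where $\tau'$ is the exit time from $B$ and $\tau''$ is the hitting time of $\{x_1=0\}$. The martingale $|Y_t-z|^2-nt$ has variance at most $16\E\tau'\le16/n$ at time $\tau'$. Hence $n\tau'\to1$ in $L^2$. The variable $n\tau''$ has the law of the time $\sigma$ at which one-dimensional Brownian motion from $2$ reaches $0$. Its density is proportional to $t^{-3/2}e^{-2/t}$, which increases strictly on $(0,1)$. So as $n\to\infty$,
\[
 2^{1-2/n}m_n-1-\omega\longrightarrow2\E\min(\sigma,1)-1-\mathbb P(\sigma>1)=\E\big[(2\sigma-1)\mathbf 1_{\{\sigma<1\}}\big]>0 .
\]
This proves \eqref{eq:dipole} for large $n$.
\end{proof}

\subsection*{Boundary values on an optimal ball}

Suppose $1\le p<n/(n-2)$ and $1<q\le4/3$. Put $K=1/\Gamma_{p,q}(B)$. By compact embedding there is $u\in W^{2,q}_0(B)$ with $\norm u_p=K$ and $\norm f_q=1$, where $f=-\Delta u$. Set
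\[
 h=|u/K|^{p-1}\sgn u,\qquad\phi=KJ_q(f).
\]
Then $\norm h_{p'}=1$. The inequality $\int h\zeta\le K\norm{\Delta\zeta}_q$ on $W_0^{2,q}(B)$ is an equality at $\zeta=u$, and differentiating there gives $-\Delta\phi=h$ in $B$.

\begin{proposition}[The boundary value is constant]\label{prop:boundary}
If \eqref{eq:FK} holds for all bounded open sets, then after replacing $u$ with $-u$ if necessary,
\[
 \phi=Gh-c\quad\text{in }B,\qquad\text{where }c=K\,(q'\delta/|B|)^{1/q'} .
\]
\end{proposition}

\begin{proof}
Constants $C$ in this proof may depend on $n,p,q$ and $u$.

\smallskip\noindent\textbf{Step 1: $\phi$ is bounded.}
Let $\mathcal B\subset\R^n$ be any ball of radius $r\le1$. For $\zeta\in W^{2,q}_0(\mathcal B)$ put
\[
 I(\zeta)=\frac Kq\int|\Delta(u+\zeta)|^q-\int h(u+\zeta).
\]
Inequality \eqref{eq:FK} for $B\cup\mathcal B$ gives $\int h(u+\zeta)\le K(1+r^n)^\delta\norm{\Delta(u+\zeta)}_q$. By Young's inequality, $I(\zeta)\ge-K/q'-Cr^n=I(0)-Cr^n$.

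Let $\zeta$ minimize $I$, and write $\tilde f=-\Delta(u+\zeta)$ and $\tilde\phi=KJ_q(\tilde f)$. Then $-\Delta\tilde\phi=h$ in $\mathcal B$. This equation shows that $I(0)-I(\zeta)$ is $K$ times the integral over $\mathcal B$ of the left side of \eqref{eq:young}, with $(a,b)=(f,\tilde f)$. Since $q'\ge2$, we deduce
\[
 \fint_{\mathcal B}|\phi-\tilde\phi|^{q'}\le C\fint_{\mathcal B}|V(f)-V(\tilde f)|^2\le C .
\]
The Newtonian potential $\mathcal Nh$ is bounded, because $p'>n/2$. On every ball of radius at most $1$, the function $\phi-\mathcal Nh$ lies within mean distance $C$ of the harmonic function $\tilde\phi-\mathcal Nh$. Its mean oscillation therefore satisfies
\[
 \operatorname{osc}(x,\vartheta r)\le C_n\vartheta\operatorname{osc}(x,r)+C\vartheta^{-n},\qquad0<\vartheta<1/2 .
\]
Iterating with a small fixed $\vartheta$ bounds the mean oscillation of $\phi$ on all such balls. If a ball is centered on $\partial B$ then $\phi$ vanishes on at least half of it, so the mean of $|\phi|$ there is bounded. The mean value property of $\phi-\mathcal Nh$ in $B$ now shows $\phi\in L^\infty$.

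Consequently $f$ is bounded, $u\in C^1(\R^n)\cap H^2(\R^n)$, $h$ is bounded, and $Gh\in C^1(\overline B)$. Write
\[
 \phi=Gh+\psi
\]
with $\psi$ bounded and harmonic in $B$. Let $\psi_0$ be the radial limit of $\psi$, which exists a.e.\ on $\Sph$. The radial limit of $f$ is $f_0=J_{q'}(\psi_0/K)$.

\smallskip\noindent\textbf{Step 2: angular derivatives.}
Let $L=x_i\partial_j-x_j\partial_i$, and let $\Dt$ be the difference operator for the corresponding rotation through angle $t$. Since $\Dt u\in W^{2,q}_0(B)$ and $\Dt\psi$ is harmonic, $\int_B\Dt f\,\Dt\psi=0$. Also $\Dt f=w_t\,\Dt\phi$ with a weight satisfying $C^{-1}|\phi|^{q'-2}\le w_t\le C$. Thus
\[
 \int_Bw_t(\Dt\phi)^2=\int_Bw_t\,\Dt\phi\,\Dt Gh ,
\]
and Cauchy--Schwarz bounds the left side by $Ct^2$. It follows that
\begin{equation}\label{eq:angular}
 \int_B|\phi|^{q'-2}|L\phi|^2<\infty
\end{equation}
and that $\norm{\Dt f}_2\le C|t|$. The latter bound gives $Lu\in H^2(\R^n)$. Hence the spherical Laplacian $\Delta_\Sph u=\sum_{i<j}L^2u$ belongs to $H^1(\R^n)$, and it vanishes outside $B$.

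On the shell $\Sigma_\epsilon=\{1-\epsilon<|x|<1\}$, Poincar\'e's inequality gives $\fint_{\Sigma_\epsilon}|\Delta_\Sph u|^2\le C\epsilon$. Writing $-\Delta u=f$ in polar coordinates, and using $\nabla u=0$ on $\Sph$, we conclude
\begin{equation}\label{eq:layer}
 \fint_{\Sigma_\epsilon}|u_{rr}+f_0|^2=o(1),\qquad\fint_{\Sigma_\epsilon}|u_r-(1-r)f_0|^2=o(\epsilon^2).
\end{equation}

\smallskip\noindent\textbf{Step 3: $|\psi_0|=c$ almost everywhere.}
Let $\xi$ be a smooth compactly supported vector field and $u_t=u\circ(\mathrm{id}+t\xi)^{-1}$. By \eqref{eq:FK}, the quantity $|(\mathrm{id}+t\xi)(B)|^\delta/Q(u_t)$ is minimal at $t=0$. Its logarithmic derivative there is
\[
 \int_B\Big(\frac{|f|^q}q+\frac\delta{|B|}-\frac{|u|^p}{pK^p}\Big)\operatorname{div}\xi
 +\int_BJ_q(f)\big(2D^2u:D\xi+\nabla u\cdot\Delta\xi\big)=0 .
\]
Take $\xi(r\theta)=\chi((1-r)/\epsilon)\,\beta(\theta)\,\theta$, where $\beta\in C^\infty(\Sph)$, $\chi\in C_c^\infty(-1,1)$ and $\chi(0)=1$. Then
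\[
 D\xi=-\epsilon^{-1}\chi'\beta\,\theta\otimes\theta+O(1),\qquad\Delta\xi=\epsilon^{-2}\chi''\beta\,\theta+O(\epsilon^{-1}).
\]
The error terms contribute $o(1)$ as $\epsilon\to0$. Using \eqref{eq:layer} and $-\int_0^1\chi'\,ds=\int_0^1s\chi''\,ds=1$, we obtain
\[
 \int_\Sph\Big(\Big(\frac1q-2+1\Big)|f_0|^q+\frac\delta{|B|}\Big)\beta=0 .
\]
Hence $|f_0|^q=q'\delta/|B|$ a.e., which says $|\psi_0|=c$.

\smallskip\noindent\textbf{Step 4: $\psi_0$ does not change sign.}
Put $d=1-r$ and $s=2q'-2\ge6$. We have $|Gh|\le Cd$, $|L\psi|\le C/d$ and $|L^2\psi|\le C/d^2$. Since $q'\ge4$, estimate \eqref{eq:angular} implies that $|\psi|^{q'-2}|L\psi|^2$ is integrable on $B$. On the sphere of radius $r$, integration by parts and Young's inequality give
\[
 \int|L\psi|^s\le\frac C{d^2}\int|\psi||L\psi|^{s-2}\le\frac12\int|L\psi|^s+\frac C{d^{s-2}}\int|\psi|^{q'-2}|L\psi|^2 .
\]
So the function $m(d)=\sum_{i<j}\norm{L\psi((1-d)\,\cdot)}_{L^s(\Sph)}$ satisfies $\int_0^{1/2}t^{s-2}m(t)^s\,dt<\infty$. It is nonincreasing because each $L\psi$ is harmonic. Therefore $m(d)=o(d^{1/s-1})$ as $d\to0$.

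The interior gradient estimate for $L\psi$ now yields
\[
 \norm{\Delta_\Sph\psi((1-d)\,\cdot)}_{L^s(\Sph)}\le Cm(d/2)/d=o(d^{1/s-2}).
\]
Integrating $(r^{n-1}\psi_r)_r=-r^{n-3}\Delta_\Sph\psi$ twice, we find $\norm{\psi_0-\psi((1-d)\,\cdot)}_{L^s(\Sph)}=o(d^{1/s})$. Taking $d=t$ gives
\[
 \norm{\Dt\psi_0}_{L^s(\Sph)}\le o(t^{1/s})+t\,m(t)=o(t^{1/s}).
\]
By Step~3, $\Dt\psi_0$ takes only the values $0,\pm2c$. Hence $\norm{\Dt\psi_0}_{L^1(\Sph)}=o(t)$. This norm is subadditive in $t$, and so it vanishes identically. Thus $\psi_0$ is rotation invariant, and $\psi\equiv\pm c$.
\end{proof}

\subsection*{Completing the proof}

Let $p_n\le p_0<n/(n-2)$. Suppose \eqref{eq:FK} holds for all bounded open sets, along some sequence of exponents $(p,q)\to(p_0,1)$ in $\A$. We suppress the sequence index.

The numbers $K$ stay bounded, by Young's convolution inequality, and $\liminf K>\gamma_{p_0}/2$ by Lemma~\ref{lem:dipole}. Since $q'\to\infty$ and $\delta$ has a positive limit, the constant in Proposition~\ref{prop:boundary} satisfies $c/K\to1$. Hence for some fixed $\epsilon>0$ we eventually have $c>2\epsilon$ and $2c\ge\gamma_p+2\epsilon$. By \eqref{eq:green},
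\[
 \phi=Gh-c\le c-2\epsilon\qquad\text{in }B .
\]
The functions $Gh$ are uniformly H\"older continuous, because $p_0'>n/2$, and they vanish on $\partial B$. Thus $\phi\le-(c-\epsilon)$ on a fixed boundary shell $\Sigma$. It follows that
\[
 0=K^{q'-1}\int_Bf=\int_BJ_{q'}(\phi)\le|B|\,(c-2\epsilon)^{q'-1}-|\Sigma|\,(c-\epsilon)^{q'-1}.
\]
The right side is negative for large $q'$. This contradiction proves Theorem~\ref{thm:false}. \qed

\section{Positivity for approximate obstacle solutions}\label{sec:obstacle}

Near $\partial B$, the Laplacian of a ball extremal is almost a positive constant on the support. The next lemma shows that a function with this property cannot be negative if it starts out close to a half-space profile. Let
\[
 \mathcal H=\{\tfrac12(y\cdot e+s)_+^2:|e|=1,\ s\le1\},
\]
which is a compact subset of $L^1(B)$ containing $0$. Distances below are measured in $L^1(B)$.

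\begin{lemma}[Pointwise positivity]\label{lem:obstacle}
There is $\eta=\eta(n)>0$ with the following property. Suppose $w\in W^{2,1}(B)$ has a Lebesgue point at $0$, that $\dist(w,\mathcal H)\le\eta$, and that
\begin{equation}\label{eq:approx}
 \fint_{B_r}\big|\Delta w-\mathbf 1_{\{w\ne0\}}\big|\le\eta\qquad\text{for all }0<r\le1 .
\end{equation}
Then $w(0)\ge0$.
\end{lemma}

\begin{proof}
Write $w^{(r)}(y)=r^{-2}w(ry)$.

\smallskip\noindent\textbf{Step 1: exact solutions.}
We claim there is $\epsilon=\epsilon(n)>0$ such that if $\Delta W=\mathbf 1_{\{W\ne0\}}$ in $B$ and $\dist(W,\mathcal H)\le\epsilon$, then
\begin{equation}\label{eq:dichotomy}
 W(0)>0\qquad\text{or}\qquad\liminf_{r\to0}\dist(W^{(r)},\mathcal H)=0 .
\end{equation}
Let $H=\frac12(y\cdot e+s)_+^2$ be nearest to $W$. By interior $C^{1,\alpha}$ estimates and interpolation, $W-H$ is as small as we like in $C^1(\overline B_{3/4})$ when $\epsilon$ is small. If $s\ge1/8$ then $W(0)>0$, so assume $s<1/8$.

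On the open set $O=\{|W|+|\nabla W|>0\}$ we have $\Delta W=1$. For a vector $b$ with $|b|\le2$, the function $Z=\partial_bW-W$ is continuous, vanishes off $O$, and satisfies $\Delta Z=-1$ in $O$. Suppose $y_0\in B_{1/2}$ and $\partial_bH\ge H$ on $B_{1/16}(y_0)$. Then $Z+|y-y_0|^2/(2n)$ is harmonic in $O\cap B_{1/16}(y_0)$, and it is nonnegative on the boundary of that set if $\epsilon$ is small. Hence
\begin{equation}\label{eq:monotone}
 \partial_bW(y_0)\ge W(y_0).
\end{equation}

Take $b=0$ and $y_0\in B'=B_{1/16}(-e/4)$, noting that $H=0$ on $B_{1/8}(-e/4)$. We get $W\le0$ on $B'$. Since $W$ is subharmonic, either $W\equiv0$ or $W<0$ on $B'$. The second case would give $\Delta W=1$ on $B'$, which is impossible because $|W|$ is small there.

Next, $\partial_bH\ge H$ throughout $B$ when $b\cdot e\ge1$, so \eqref{eq:monotone} holds on $B_{1/2}$ for those $b$. Integrating from $B'$ in the direction $b=e$ shows $W\ge0$ on $B_{1/16}$. Hence also $\partial_bW\ge0$ there, for an open set of vectors $b$.

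Thus $W$ solves the classical obstacle problem near $0$. Suppose $W(0)=0$. If $W$ vanishes near $0$ then \eqref{eq:dichotomy} is clear. Otherwise, by Caffarelli's classification of blow-ups \cite{C,PSU}, some sequence $W^{(r_j)}$ with $r_j\to0$ converges locally uniformly either to $\frac12(y\cdot e')_+^2$ with $|e'|=1$ or to a quadratic form with Laplacian $1$. A nonzero quadratic form cannot be monotone in an open set of directions. This proves \eqref{eq:dichotomy}.

\smallskip\noindent\textbf{Step 2: iteration.}
We claim that if $\eta$ is small, \eqref{eq:approx} holds and $\dist(w,\mathcal H)\le\epsilon$, then either $w(0)>0$ or $\dist(w^{(r)},\mathcal H)\le\epsilon$ for some $r\le1/2$.

Otherwise there are counterexamples $w_k$ with $\eta_k\to0$. They and their Laplacians are bounded in $L^1(B)$. Along a subsequence, $w_k\to W$ a.e.\ and in $L^1_{\rm loc}(B)$, and $\mathbf 1_{\{w_k\ne0\}}$ converges weak-$*$ to $\Delta W$. This limit equals $1$ a.e.\ on $\{W\ne0\}$. It equals $0$ a.e.\ on $\{W=0\}$, since $W\in H^2_{\rm loc}$. By Fatou's lemma $\dist(W,\mathcal H)\le\epsilon$, and by \eqref{eq:mean} we have $w_k(0)\to W(0)$. Either alternative in \eqref{eq:dichotomy} now contradicts the choice of $w_k$.

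Fix such an $\eta\le\epsilon$. Condition \eqref{eq:approx} passes from $w$ to $w^{(r)}$, so the claim can be iterated. If the iteration stops then $w(0)>0$. If it does not, then $\fint_{B_r}|w|\le Cr^2$ along a sequence $r\to0$, and $w(0)=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:gap} --- small negative parts}\label{sec:gap}

The idea is that the volume of $\{u<0\}$ is bounded linearly by the deficit in Lemma~\ref{lem:talenti}, whereas the gain from $u_-$ is of higher order.

If the theorem fails, there are $(p_k,q_k)\to(p_0,q_0)$ and normalized functions $u_k\in X_{q_k}$, none a ball extremal, such that
\[
 \norm{u_k}_{p_k}\ge R_k:=R_{p_k,q_k},\qquad\norm{(u_k)_-}_{p_k}/\norm{u_k}_{p_k}\to0 .
\]
By Lemma~\ref{lem:talenti} the deficits
\[
 D_k=1-\norm{(u_k)_+}_{p_k}/R_k
\]
are positive, and they tend to $0$. Since $R$ is lower semicontinuous, Lemmas~\ref{lem:compact} and~\ref{lem:talenti} allow us to assume that $u_k$ converges a.e.\ and in $L^1(\R^n)$ to a ball extremal $v\ge0$ on $B$. Let $\Omega_k,f_k,\rho_k$ be as in Section~\ref{sec:onesided}. Constants below are independent of $k$, and $k$ is taken large.

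\subsection*{Step 1: the source is close to a bounded profile}

We construct radial nonincreasing functions $g_k$ on $B$, uniformly bounded and equicontinuous, with mean zero and $\norm{g_k}_{q_k}=1$, such that
\begin{equation}\label{eq:close}
 \int_{\Omega_k}|V(f_k)-V(g_k(\rho_k))|^2\le CD_k .
\end{equation}
Here $V$ is formed with the exponent $q_k$. Drop the index $k$ for the moment. Starting from $w^0=u_+^*$, define for $j=0,1,2,\dots$
\[
 h^j=\Big(\frac{w^j}{\norm{w^j}_p}\Big)^{p-1},\qquad\phi^j=Gh^j-c^j,\qquad
 g^j=J_{q'}\Big(\frac{\phi^j}{\norm{\phi^j}_{q'}}\Big),\qquad w^{j+1}=Gg^j .
\]
The constant $c^j$ is chosen so that $g^j$ has mean zero, and $h^j=1$ if $p=1$. Each $g^j$ is nonincreasing with $\norm{g^j}_q=1$. Hence $w^{j+1}$ is nonnegative, lies in $W_0^{2,q}(B)$, and has $L^p$ norm at most $R$.

By \eqref{eq:talenti}, the positivity of $F$ and Fubini's theorem,
\[
 (1-D)R=\int_Bh^0w^0\le-\int_0^1F(r)(\phi^0)'(r)\,dr=\int_\Omega f\,\phi^0(\rho)\le\norm{\phi^0}_{q'} .
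\]
The chain continues, for every $j$, with
\[
 \norm{\phi^j}_{q'}=\int_Bh^jw^{j+1}\le\norm{w^{j+1}}_p=\int_Bg^j\phi^{j+1}\le\norm{\phi^{j+1}}_{q'} .
\]
All these numbers therefore lie between $(1-D)R$ and $R$. Since $\phi^j=\norm{\phi^j}_{q'}J_q(g^j)$, we obtain
\[
 \int_\Omega f\,J_q(g^0(\rho))\ge1-D,\qquad\int_Bg^jJ_q(g^{j+1})\ge1-D .
\]
Inequality \eqref{eq:young} and the triangle inequality now give \eqref{eq:close} for $g^j$, with a constant depending on $j$.

The iteration improves integrability. Suppose $g^j$ is bounded in $L^{1/x}$, where $0\le x\le1/q$. Two applications of Young's convolution inequality bound $g^{j+1}$ in $L^{1/x'}$ whenever
\[
 x'\ge0,\qquad x'>T(x):=\frac{(p-1)x-2p/n}{q-1}.
\]
The affine function $x-T(x)$ equals $2p/(n(q-1))$ at $x=0$ and $p\delta/(q-1)$ at $x=1/q$. So it has a positive lower bound on $[0,1/q]$, independent of $k$. After a fixed number of steps, $g^j$ is thus uniformly bounded. One step later $\phi^j$ is uniformly Lipschitz. We take that $g^j$ as $g_k$.

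Along a subsequence, $g_k\to g$ uniformly. The limit is continuous, nonincreasing and nonzero, with mean zero. Hence
\[
 \kappa:=-g(1)>0 .
\]
Since $v$ is strictly decreasing, $\rho_k(x)\to|x|$ a.e.\ in $B$. Then \eqref{eq:close} and $|\Omega_k\mathbin\triangle B|\to0$ give $f_k\to g\mathbf 1_B$ in measure, and hence in $L^1$. Thus $v=Gg$. In particular $v$ is Lipschitz, and
\begin{equation}\label{eq:quadratic}
 v(r)=\tfrac12\kappa(1-r)^2(1+o(1))\qquad\text{as }r\uparrow1 .
\end{equation}

\subsection*{Step 2: the obstacle equation holds approximately}

Let $\eta$ come from Lemma~\ref{lem:obstacle}, and put
\[
 e_k=\big(|f_k-g_k(\rho_k)|-\eta\kappa/4\big)_+\mathbf 1_{\Omega_k},\qquad Z_k=\{\mathcal Me_k>1\}.
\]
Because $g_k$ is uniformly bounded, $e_k\le C|V(f_k)-V(g_k(\rho_k))|^2$ and $|f_k|\le C+e_k$. So \eqref{eq:close} and the weak type inequality for $\mathcal M$ give
\[
 \int e_k+|Z_k|\le CD_k .
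\]
By \eqref{eq:mean}, for a.e.\ $x\notin Z_k$ and every $r>0$,
\[
 |u_k(x)-v(x)|\le Cr^2+Cr^{-n}\norm{u_k-v}_1+Cr .
\]
Consequently
\begin{equation}\label{eq:uniform}
 \norm{u_k-v}_{L^\infty(\R^n\setminus Z_k)}\to0 .
\end{equation}

Choose $r_1\in(0,1)$ with $g(r_1)<-\kappa+\eta\kappa/8$. Put $t=v(r_1)/3$ and define $r_2\in(r_1,1)$ by $v(r_2)=t$. For large $k$ we have $|\{u_k>2t\}|>|B_{r_1}|$. So at points of $\Omega_k$ where $u_k\le2t$, we have $\rho_k>r_1$ and hence $|g_k(\rho_k)+\kappa|\le\eta\kappa/4$. By \eqref{eq:uniform}, this applies to a.e.\ $x\in\Omega_k\setminus Z_k$ with $|x|>r_2$. Setting $\tilde e_k=e_k+C\mathbf 1_{Z_k}$, we conclude that
\begin{equation}\label{eq:almost}
 |\Delta u_k-\kappa\mathbf 1_{\Omega_k}|\le\frac{\eta\kappa}2+\tilde e_k\quad\text{a.e.\ on }\{|x|>r_2\},\qquad\int\tilde e_k\le CD_k .
\end{equation}

\subsection*{Step 3: the negative set is small}

By \eqref{eq:quadratic} we can fix $\ell\in(0,(1-r_2)/2)$ so small that whenever $|x|\ge1-\ell$, the function $y\mapsto v(x+\ell y)/(\kappa\ell^2)$ lies within distance $\eta/2$ of $\mathcal H$. The approximating element has $e=-x/|x|$ and $s=(1-|x|)/\ell$. For large $k$, uniformly in such $x$, the function
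\[
 w(y)=u_k(x+\ell y)/(\kappa\ell^2)
\]
then lies within distance $\eta$ of $\mathcal H$. If $\mathcal M\tilde e_k(x)\le\eta\kappa/2$, then \eqref{eq:almost} gives \eqref{eq:approx}. Lemma~\ref{lem:obstacle} yields $u_k(x)\ge0$ at every such Lebesgue point.

For a.e.\ $x\notin Z_k$ with $|x|<1-\ell$, we have $u_k(x)>0$ by \eqref{eq:uniform}. Therefore
\[
 |\{u_k<0\}|\le|Z_k|+|\{\mathcal M\tilde e_k>\eta\kappa/2\}|\le CD_k .
\]
This bound, \eqref{eq:close} and the boundedness of $g_k$ imply $\int_{\{u_k<0\}}|f_k|^{q_k}\le CD_k$. Insert both estimates into \eqref{eq:sobolev}, recalling that $p\delta+p/q=1+2p/n$. We arrive at
\[
 1\le\frac{\norm{u_k}_{p_k}^{p_k}}{R_k^{p_k}}\le(1-D_k)^{p_k}+CD_k^{1+2p_k/n}\le1-D_k+CD_k^{1+2/n}.
\]
That is impossible, since $0<D_k\to0$. Theorem~\ref{thm:gap} is proved. \qed

\section{Proof of Theorem~\ref{thm:true} --- ball minimality}\label{sec:true}

Call $(p,q)\in\A$ \emph{rigid} if every $u\in X_q$ with $Q(u)\ge R$ is a ball extremal. For a rigid pair $S=R$, and so if $|\Omega|=|B|$ then
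\[
 \Gamma_{p,q}(\Omega)\ge1/R\ge\Gamma_{p,q}(B).
\]
If equality holds, then a minimizer on $\Omega$ is a ball extremal, and $\Omega$ is a ball up to a null set. Thus it suffices to show that the pairs in Theorem~\ref{thm:true} are rigid.

\begin{proposition}[Rigidity is an open condition]\label{prop:open}
The rigid pairs form a relatively open subset of $\A$.
\end{proposition}

\begin{proof}
Let $(p_k,q_k)$ converge to a rigid pair, and let $u_k\in X_{q_k}$ be normalized with $\norm{u_k}_{p_k}\ge R_{p_k,q_k}$. The lower limit of these norms is at least $R=S$. By Lemma~\ref{lem:compact}, a subsequence of translates converges to a maximizer of $Q$, which is a ball extremal. After a change of sign, $\norm{(u_k)_-}_{p_k}\to0$ along this subsequence. By Theorem~\ref{thm:gap}, its terms are eventually ball extremals. Hence no sequence of nonrigid pairs converges to a rigid one.
\end{proof}

The supremum $S$ is attained, by Lemma~\ref{lem:compact}. By Lemma~\ref{lem:talenti}, a pair is therefore rigid as soon as every normalized maximizer of $Q$ has one sign. Parts (a) and (b) follow from Proposition~\ref{prop:open} once we check this property at $q=2$.

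\subsection{The case $q=2$, $n\ge5$}

Let $u\in X_2$ be a normalized maximizer. The function $y\mapsto\int|u|^p(|x-y|-|x|)\,dx$ is $C^1$ and tends to infinity with $|y|$. Translating a minimum point to the origin, we arrange that
\begin{equation}\label{eq:median}
 \int|u|^p\,\theta_i\,dx=0,\qquad i=1,\dots,n,\qquad\text{where }x=r\theta .
\end{equation}

Put $N=n-1$. For each $i$, the flow $\Phi_t$ of $-\nabla_\Sph\theta_i$ consists of conformal maps of $\Sph$, with conformal factor
\[
 \lambda=(\cosh t-\theta_i\sinh t)^{-1},\qquad\log\lambda=t\theta_i-\tfrac12t^2(1-\theta_i^2)+O(t^3).
\]
Extend by $\Phi_t(r\theta)=r\Phi_t(\theta)$ and let $u_t=u\circ\Phi_t^{-1}$. This function lies in $H^2(\R^n)$, by Hardy's inequality and the density of $C_c^\infty(\R^n\setminus\{0\})$ in $H^2(\R^n)$. Define the $L^2$ functions
\[
 A=r^{-2}\Delta_\Sph u,\qquad\Delta_ru=\Delta u-A,\qquad b_i=r^{-2}\nabla_\Sph\theta_i\cdot\nabla_\Sph u .
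\]
Then $\sum\theta_ib_i=0$ and $|b|^2=\sum b_i^2=r^{-4}|\nabla_\Sph u|^2$. The conformal change formula for $\Delta_\Sph$ gives
\[
 \Lambda:=(\Delta u_t)\circ\Phi_t=\Delta_ru+\lambda^{-2}\big(A+(N-2)r^{-2}\nabla_\Sph\log\lambda\cdot\nabla_\Sph u\big).
\]
The energy, mass and support volume of $u_t$ are the smooth functions of $t$
\[
 \mathsf E=\int\Lambda^2\lambda^N,\qquad\mathsf M=\int|u|^p\lambda^N,\qquad\mathsf V=\int_{\{u\ne0\}}\lambda^N .
\]
Let dots denote derivatives at $t=0$, and let $\sum$ denote the sum over $i$. The Jacobian $\mathsf J=\lambda^N$ and the function $\Lambda$ satisfy
\[
 \dot{\mathsf J}=N\theta_i,\qquad\sum\ddot{\mathsf J}=0,\qquad
 \dot\Lambda=-2\theta_iA+(N-2)b_i,\qquad\sum\ddot\Lambda=(2N+4)A .
\]
Thus $\sum\ddot{\mathsf M}=\sum\ddot{\mathsf V}=0$, while $\dot{\mathsf M}=0$ by \eqref{eq:median}. By maximality and scaling, $\log\mathsf E+2\delta\log\mathsf V-\frac2p\log\mathsf M$ is minimal at $t=0$. Summing its second derivatives gives
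\begin{equation}\label{eq:stable}
 \sum\frac{\ddot{\mathsf E}}{\mathsf E}\ge\sum\Big(\frac{\dot{\mathsf E}}{\mathsf E}\Big)^2+2\delta\sum\Big(\frac{\dot{\mathsf V}}{\mathsf V}\Big)^2\ge0 .
\end{equation}

On the other hand, the formulas above yield
\[
 \sum\ddot{\mathsf E}=\int\Big(8A^2+2(n-3)^2|b|^2-4(n-3)A\,\Delta u\Big).
\]
Integrate by parts on the sphere and then in $r$, and apply the one-dimensional Hardy inequality. First for $u\in C_c^\infty(\R^n\setminus\{0\})$, and then by density, we get
\[
 \int A\,\Delta_ru=\int_\Sph\int_0^\infty\Big(r^{n-3}|\partial_r\nabla_\Sph u|^2+(n-4)r^{n-5}|\nabla_\Sph u|^2\Big)dr\,d\theta
 \ge\frac{n(n-4)}4\int|b|^2 .
\]
Since $\Delta u=\Delta_ru+A$, it follows that
\[
 \sum\ddot{\mathsf E}\le-4(n-5)\int A^2-(n-3)(n^2-6n+6)\int|b|^2 .
\]
For $n\ge5$ we have $n^2-6n+6>0$, and so \eqref{eq:stable} forces $b=0$. That is, $u$ is radial.

It remains to fix the sign. We close the gaps in the support and flip the graph, the latter as in \cite{N}. Let $f=-\Delta u$ and $\Psi(r)=\int_{B_r}f=-P(r)u'(r)$. Define $\varrho(r)\le r$ by $|B_{\varrho(r)}|=|B_r\cap\{u\ne0\}|$, and define $\tilde f$ on $B$ by
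\[
 \tilde f(\varrho(r))=f(r)\sgn\Psi(r)\qquad\text{when }u(r)\ne0 .
\]
Then $\norm{\tilde f}_2\le1$ and $\int_{B_{\varrho(r)}}\tilde f=|\Psi(r)|$. In particular $\tilde f$ has mean zero, so $G\tilde f\in X_2$. Moreover
\[
 G\tilde f(\varrho(r))=\int_r^\infty|u'(s)|\frac{P(s)^2}{P(\varrho(s))^2}\,ds\ge\int_r^\infty|u'(s)|\,ds\ge|u(r)| .
\]
By maximality, equality holds for a.e.\ $r$ with $u(r)\ne0$. Hence $u$ is monotone on $(r,\infty)$ for each such $r$, and so $u$ has one sign. This proves part (b), and part (a) for $n\ge5$.

\subsection{The case $p=q=2$, $n=3,4$}

Again let $u$ be a normalized maximizer, so that $Q(u)\ge1/\Gamma_{2,2}(B)$.

For $n=3$ we use the two-ball inequality of Ashbaugh and Benguria \cite{AB}. Let $a_1,a_2>0$ with $a_1^3+a_2^3=1$. Let $v_i\in H^2\cap H^1_0(B_{a_i})$ be radial and not both zero, with $\int\Delta v_1=\int\Delta v_2$. Then
\[
 \norm{\Delta v_1}_2^2+\norm{\Delta v_2}_2^2>\Gamma_{2,2}(B)^2\big(\norm{v_1}_2^2+\norm{v_2}_2^2\big).
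\]
If $u$ changed sign, take for $v_1,v_2$ the Dirichlet potentials of the rearrangements of $-\Delta u|_{\{u>0\}}$ and $\Delta u|_{\{u<0\}}$. They dominate $u_+^*$ and $u_-^*$, by the proof of Lemma~\ref{lem:talenti}. We would get $Q(u)<1/\Gamma_{2,2}(B)$, a contradiction.

For $n=4$ we use Suragan's stability estimate \cite[Corollary~1.2]{Su}. For every open set $O\subset\R^4$ of finite positive measure, the deficit $\Gamma_{2,2}(O)^2/\Gamma_{2,2}(O^*)^2-1$ is at least a positive constant times the squared Fraenkel asymmetry of $O$.

The set where the quasicontinuous representatives of $u$ and $\nabla u$ do not both vanish has measure $|B|$. Enclose it in open sets $O_j$ with $|O_j|\to|B|$. A function in $H^2(\R^n)$ that vanishes with its gradient quasi-everywhere outside an open set belongs to $H_0^2$ of that set \cite[Theorem~9.1.3]{AH}. Thus $u\in H^2_0(O_j)$ and $\Gamma_{2,2}(O_j)\le\Gamma_{2,2}(B)$. The asymmetry of $O_j$ therefore tends to zero, and $\{u\ne0\}$ is a ball up to a null set. So $u$ is a first clamped eigenfunction of a ball, and such a function has one sign \cite[Chapter~3]{GGS}. Part (a) is proved.

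\subsection{The case of large $p$}

Let $q\ge q_1>n/2$. Constants here depend only on $n$ and $q_1$. A fixed trial function shows $R\ge c>0$. Suppose $u$ is normalized with $\norm u_p\ge R$, and choose its sign so that
\[
 x:=\norm{u_+}_p/R\ \ge\ y:=\norm{u_-}_p/R .
\]
Then $x^p+y^p\ge1$ and $x\ge1/2$. Use the notation of Lemma~\ref{lem:talenti}, and let $\beta=1-a^n$ be the volume fraction of $\{u<0\}$.

The flux $F^*(r)=\int_{B_r}f^*$ satisfies $F^*/P\le Cr^{1-n/q_1}$, and this bound is integrable on $(0,1)$. So $v(0)=\int_0^1F^*/P\le C$. Also $v(0)\ge c$ because $x\ge1/2$, and hence $\max F^*\ge c$. Concavity in $r^n$ gives $F^*(r)\ge c\min(r^n,1-r^n)$, so that $v(a)\ge c\beta^2$. By \eqref{eq:talenti}, $u_+^*\le(1-c\beta^2)v$. Together with \eqref{eq:sobolev} for the exponents $(\infty,q_1)$, this gives
\[
 y\le x\le1-c\beta^2,\qquad y\le C\beta^\sigma,\qquad\text{where }\sigma=\frac2n-\frac1{q_1}>0 .
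\]
Fix $\beta_0\in(0,1)$ with $C\beta_0^{\sigma/2}\le1/2$. Then
\[
 x^p+y^p\le
 \begin{cases}
 1-c\beta^2+2^{-p}\beta^{p\sigma/2},&0<\beta\le\beta_0,\\
 2(1-c\beta_0^2)^p,&\beta\ge\beta_0 .
 \end{cases}
\]
Both bounds are less than $1$ once $p$ is large in terms of $n$ and $q_1$. Hence $\beta=0$, and $u$ is a ball extremal by Lemma~\ref{lem:talenti}. This proves part (c) and completes the proof of Theorem~\ref{thm:true}. \qed

\begin{thebibliography}{99}

\bibitem{AH} D.~R.~Adams and L.~I.~Hedberg, \emph{Function Spaces and Potential Theory}, Springer, Berlin, 1996.

\bibitem{AB} M.~S.~Ashbaugh and R.~D.~Benguria, \emph{On Rayleigh's conjecture for the clamped plate and its generalization to three dimensions}, Duke Math. J. \textbf{78} (1995), 1--17.

\bibitem{AL} M.~S.~Ashbaugh and R.~S.~Laugesen, \emph{Fundamental tones and buckling loads of clamped plates}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{23} (1996), 383--402.

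\bibitem{BH} I.~Blank and Z.~Hao, \emph{Reifenberg flatness of free boundaries in obstacle problems with VMO ingredients}, arXiv:1309.3077.

\bibitem{BZ} J.~E.~Brothers and W.~P.~Ziemer, \emph{Minimal rearrangements of Sobolev functions}, J. Reine Angew. Math. \textbf{384} (1988), 153--179.

\bibitem{BL1} D.~Bucur and R.~S.~Laugesen, \emph{Elliptic rearrangement for Poisson equations with mean-zero data}, arXiv:2610.29783.

\bibitem{BL2} D.~Bucur and R.~S.~Laugesen, \emph{Rayleigh's conjecture for vibrating plates: simpler planar proof and nonlinear extensions}, arXiv:2610.29840.

\bibitem{C} L.~A.~Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. \textbf{4} (1998), 383--402.

\bibitem{DSZ} G.~Dai, Y.~Sun and Y.~Zhang, \emph{Rayleigh's conjecture for clamped plates in dimensions four and five}, arXiv:2611.29957.

\bibitem{FM} L.~Fontana and C.~Morpurgo, \emph{Optimal limiting embeddings for $\Delta$-reduced Sobolev spaces in $L^1$}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{31} (2014), 217--230.

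\bibitem{GGS} F.~Gazzola, H.-C.~Grunau and G.~Sweers, \emph{Polyharmonic Boundary Value Problems}, Lecture Notes in Mathematics, vol.~1991, Springer, Berlin, 2010.

\bibitem{K} D.~Kalaj, \emph{The Gromov--Ros conjecture for rank-one symmetric spaces of noncompact type}, arXiv:2607.20055.

\bibitem{KP} N.~Katzourakis and E.~Parini, \emph{The eigenvalue problem for the $\infty$-Bilaplacian}, arXiv:1703.03648.

\bibitem{LS} H.~B.~Lawson and J.~Simons, \emph{On stable currents and their application to global problems in real and complex geometry}, Ann. of Math. (2) \textbf{98} (1973), 427--450.

\bibitem{L} R.~Leylekian, \emph{Sharp Poincar\'e inequality for $W_0^{2,p}$}, arXiv:2610.37433.

\bibitem{N} N.~S.~Nadirashvili, \emph{Rayleigh's conjecture on the principal frequency of the clamped plate}, Arch. Rational Mech. Anal. \textbf{129} (1995), 1--10.

\bibitem{PSU} A.~Petrosyan, H.~Shahgholian and N.~Uraltseva, \emph{Regularity of Free Boundaries in Obstacle-Type Problems}, Graduate Studies in Mathematics, vol.~136, American Mathematical Society, Providence, RI, 2012.

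\bibitem{R} J.~V.~Ryff, \emph{Measure preserving transformations and rearrangements}, J. Math. Anal. Appl. \textbf{31} (1970), 449--458.

\bibitem{Su} D.~Suragan, \emph{Rayleigh's conjecture in dimensions four and five}, arXiv:2611.11250.

\bibitem{T76} G.~Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{3} (1976), 697--718.

\bibitem{T81} G.~Talenti, \emph{On the first eigenvalue of the clamped plate}, Ann. Mat. Pura Appl. (4) \textbf{129} (1981), 265--280.

\end{thebibliography}
\end{document}
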